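\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\real}{\mathbb{R}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\begin{document}
\begin{abstract}
Scattering data tell us where and in which direction each geodesic entering a Riemannian manifold returns to the boundary, but not how long it takes.
We give a short proof of the theorem of Croke and Wen that these lengths can be recovered on a surface without trapped geodesics.
The proof uses no knot theory, and it does not need their hypotheses on conjugate points and on the curvature of the boundary.
\end{abstract}
\title{Scattering data determine lens data on non-trapping surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

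\section{Introduction}
\subsection{Scattering data and lens data}
Let $M$ be a compact smooth Riemannian surface with boundary, with unit tangent bundle $\Omega M$ and inward unit normal $\nu_M$.
The unit vectors based on $\partial M$ form the set $\partial\Omega M$.
It splits into $\partial_+\Omega M$, $\partial_0\Omega M$ and $\partial_-\Omega M$, where the inner product with $\nu_M$ is positive, zero and negative respectively.

Given $X\in\partial_+\Omega M$, follow the geodesic with initial velocity $X$ up to the first time $\tau_M(X)\in(0,\infty]$ at which it meets $\partial M$ again, and call this curve $\gamma_X$.
When $\tau_M(X)$ is finite, write $\alpha_M(X)$ for the final velocity of $\gamma_X$, which may be tangent to $\partial M$.
This defines the \emph{scattering relation} $\alpha_M$.

Let $N$ be a second such surface and $h:\partial M\to\partial N$ an isometry.
Extending $h_*$ linearly by $\nu_M\mapsto\nu_N$ gives a map $\varphi:\partial\Omega M\to\partial\Omega N$.

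\begin{defn}
The two surfaces have the same \emph{scattering data rel $h$} when $\alpha_N\circ\varphi=\varphi\circ\alpha_M$.
They have the same \emph{lens data rel $h$} when, in addition, $\tau_N\circ\varphi=\tau_M$.
\end{defn}

The second condition is stronger in general.
If a surface contains a round hemisphere, then deleting the hemisphere and gluing the equator to itself antipodally changes lengths but not the scattering relation \cite{CW,We}.
In this example the equator never leaves the surface.

\begin{defn}
$M$ has \emph{no trapped geodesics} if there is no unit speed geodesic $[0,\infty)\to M$.
Geodesics may touch $\partial M$ here, and closed geodesics count as trapped.
\end{defn}

\begin{thm}\label{thm:main}
Let $M$ and $N$ be compact smooth Riemannian surfaces with boundary, and let $h:\partial M\to\partial N$ be an isometry.
If $M$ has no trapped geodesics, then having the same scattering data rel $h$ is equivalent to having the same lens data rel $h$.
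\end{thm}

C.~Croke and H.~Wen \cite[Theorem 1]{CW} obtained this conclusion under two more assumptions: $M$ has no conjugate points, and $\partial M$ has finitely many switch points (zeros of its geodesic curvature near which the curvature is not identically zero).
Their argument studies pairs of locally shortest paths that may run along the boundary.
It rests on a minimax theorem for such paths, on boundary determination \cite{UW}, and on the knot invariants with which Wen \cite{We} had settled the case of simple surfaces.
None of these is needed below.

There are two difficulties.
The first is that very short geodesics near a strictly convex arc of $\partial M$ might correspond to long geodesics of $N$, which then converge to closed geodesics.
This is where knots enter in \cite{CW,We}.
In Section \ref{sec:convex}, a Taylor expansion shows that such a closed geodesic can only be a multiple of a boundary circle of $N$, and this case can later be excluded with fundamental groups.
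The second difficulty is that $\alpha_M$ jumps at geodesics which graze the boundary.
In Section \ref{sec:segments} we let geodesics continue into a collar and show that their total gain in length does not jump.
The gain is then a homotopy invariant of loops in the unit tangent bundle.
A geodesic and its reverse form a contractible loop, so twice the gain is zero.

\subsection{Scattering rigidity and lens rigidity}
\begin{defn}
A manifold $M$ is \emph{scattering rigid} (resp.\ \emph{lens rigid}) if $h$ extends to an isometry $M\to N$ whenever $N$ has the same scattering data (resp.\ lens data) rel $h$.
\end{defn}

Results on lens rigidity cover, among others:
\begin{enumerate}
\item Compact Euclidean domains (M.~Gromov, \cite{Gr})
\item Simple surfaces (L.~Pestov--G.~Uhlmann, \cite{PU})
\item Oriented non-trapping surfaces without conjugate points, within that class (C.~Guillarmou--M.~Mazzucchelli--L.~Tzou, \cite{GMT})
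\end{enumerate}
Results on scattering rigidity cover:
\begin{enumerate}
\item The flat product $D^n\times S^1$ for $n\ge2$ (C.~Croke, \cite{Cr})
\item Simple surfaces (H.~Wen, \cite{We})
\item Analytic negatively curved manifolds with strictly convex boundary, within that class (Y.~Guedes Bonthonneau--C.~Guillarmou--M.~J\'ez\'equel, \cite{GGJ})
\end{enumerate}
Theorem \ref{thm:main} extends \cite[Corollary 1]{CW} as follows.

\begin{cor}
For compact surfaces with no trapped geodesics, scattering rigidity and lens rigidity are the same property.
\end{cor}

\begin{rem}
Several ideas below come from earlier work.
The use of the first variation goes back to R.~Michel \cite{Mi}.
The constant $L$ of Section \ref{sec:convex}, its closed geodesics and the comparison with the Eaton lens are due to Wen, and the homotopy in Proposition \ref{prop:none} is a lift to the unit tangent bundle of one in \cite[Section 2]{We}.
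The function $e$, the piecewise transfer of paths from $M$ to $N$, and the comparison of a geodesic with its reverse are taken from \cite{CW}.
Section \ref{sec:segments} is close in spirit to the work of G.~Katz \cite{Ka}, who recovers the unparametrized geodesic flow from scattering data when both metrics are non-trapping and boundary generic, and to the general position arguments for tangent rays used in obstacle scattering (see \cite{NS}).
We use no theorem from these papers.
\end{rem}

\section{Space of chords}
From now on $M$ has no trapped geodesics and $N$ has the same scattering data.
We identify $\partial M$ with $\partial N$ by $h$ and $\partial\Omega M$ with $\partial\Omega N$ by $\varphi$, and we write simply $\partial_+$, $\partial_0$, $\partial_-$ and $\alpha$.

Attach an open collar to $M$ and extend the metric smoothly, obtaining a surface $M'$ with (local) geodesic flow $\Phi_t$.
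Let $r$ be the projection of the collar onto $\partial M=\partial N$.
Embed $N$ in a closed Riemannian surface $N'$ with geodesic flow $\Psi_t$.
For either flow, the orbits through the curve $\partial_0$ fill a set of measure zero in the three-dimensional unit tangent bundle.

\begin{defn}
A vector $X\in\partial_+$ is \emph{regular} if $\alpha(X)\in\partial_-$.
In that case the geodesic $\gamma_X$ of $M$ is called a \emph{chord}, the corresponding geodesic of $N$ is its \emph{partner}, and
\[
e(\gamma_X)=\tau_N(X)-\tau_M(X).
\]
\end{defn}

Reversing a chord reverses its partner, so it does not change $e$.

\begin{prop}\label{prop:chords}
\leavevmode
\begin{enumerate}
\item The regular vectors form an open set, on which $\tau_M$ and $\tau_N$ are smooth and $e$ is locally constant.
\item Every $X\in\partial_+$ is a limit of regular vectors $X_n$ with $\tau_M(X_n)\to\tau_M(X)$.
\item If $e$ vanishes on all chords, then $\tau_M=\tau_N$ on $\partial_+$.
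\end{enumerate}
\end{prop}
\begin{proof}
(1) Openness and smoothness follow from the implicit function theorem.
The first variation of the length of a geodesic depends only on the motion of its end points and on its unit velocities there.
These are the same for a chord and its partner, so $de=0$.

(2) Choose unit vectors $w_n\to\alpha(X)$, based outside $M$, whose orbits miss $\partial_0$.
The flow is transverse to $\partial\Omega M$ at $X$, so for large $n$ we have $w_n=\Phi_{t_n}(X_n)$ with $X_n\to X$ in $\partial_+$ and $t_n\to\tau_M(X)$.
Then $X_n$ is regular and $\tau_M(X_n)<t_n$.
On the other hand $\tau_M$ is lower semicontinuous at $X$, since $\gamma_X$ enters transversely and stays in the interior until time $\tau_M(X)$.

(3) We have just shown that $\tau_M(X)$ is the lower limit of $\tau_M(X')$ as $X'\to X$ through regular vectors.
The same argument applies to $N$, which has the same regular vectors.
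\end{proof}

\section{Strictly convex part of the boundary}\label{sec:convex}
Orient a boundary circle, and let $x$ be arc length along it.
Write $(x,\theta)$ for the unit vector at $x$ making the angle $\theta$ with the positive tangent, where $\theta=\pi/2$ is the inward normal.
In either surface, let $k$ be the geodesic curvature of the boundary, positive at strictly convex points.
Let $\rho$ be a smooth function on the extended surface which, near the boundary, is the signed distance to it, positive inside.
Along the geodesic with initial velocity $(x,\theta)$,
\begin{equation}\label{eq:rho}
\rho(t)=t\sin\theta-\tfrac12k(x)\,t^2\cos^2\theta+O(t^3).
\end{equation}
At $(x,0)$ the generator $G$ of the geodesic flow is tangent to the boundary of the unit tangent bundle.
Since the tangent to the boundary turns at the rate $k$ relative to a parallel field,
\begin{equation}\label{eq:G}
G=\partial_x-k(x)\,\partial_\theta\qquad\text{at }(x,0).
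\end{equation}
Subscripts on $k$, $\rho$ and $G$ will indicate the surface.

Let $A$ be a connected component of $\{k_M>0\}$ and let $x\in A$.
Divide \eqref{eq:rho} by $t$ and apply the implicit function theorem.
This shows that $\tau_M(x,\theta)$, and hence $\alpha(x,\theta)=\Phi_{\tau_M(x,\theta)}(x,\theta)$, extend smoothly to $\theta=0$.
Using \eqref{eq:G} for the second formula, we get
\begin{equation}\label{eq:short}
\tau_M(x,\theta)=\frac{2\theta}{k_M(x)}+O(\theta^2),\qquad
\alpha(x,\theta)=\Big(x+\frac{2\theta}{k_M(x)},\,-\theta\Big)+O(\theta^2).
\end{equation}
So for a small positive continuous function $\delta$, the connected set $\{x\in A,\ 0<\theta<\delta(x)\}$ consists of regular vectors.
We call their chords, and the reverses of these, \emph{short}.
By Proposition \ref{prop:chords}, $e$ takes a single value $L$ on the short chords of $A$.
Letting $\theta\to0$ shows that $L\ge0$.

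\begin{prop}\label{prop:eaton}
If $L>0$, then $A$ is a whole boundary circle and is a closed geodesic of $N$.
Moreover $L$ is $j$ times the length of $A$, for an integer $j\ge1$.
\end{prop}
\begin{proof}
For $x\in A$ and small $\theta>0$, and by continuity for $\theta=0$, we have
\begin{equation}\label{eq:return}
\Psi_L(x,\theta)=\Psi_{-\tau_M(x,\theta)}\big(\alpha(x,\theta)\big).
\end{equation}
In particular $\Psi_L(x,0)=(x,0)$.
The resulting closed geodesic is a limit of partners, so it lies in $N$.
Hence $k_N(x)\le0$ by \eqref{eq:rho}.

We first show that $k_N=0$ on $A$.
At $(x,0)$ the differential $d\Psi_L$ fixes $\partial_x$, which is tangent to a curve of fixed points, and it fixes $G_N$.
By \eqref{eq:G} it therefore fixes $k_N\partial_\theta$.
But differentiating \eqref{eq:return} at $\theta=0$ gives
\[
d\Psi_L(\partial_\theta)
=-\frac{2}{k_M}G_N+\frac{2}{k_M}\partial_x-\partial_\theta
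=\Big(\frac{2k_N}{k_M}-1\Big)\partial_\theta ,
\]
and the factor on the right is negative.
Thus $k_N(x)=0$.

Next let $g(x,\theta)$ be the value of $\rho_N$ at the base point of $\Psi_L(x,\theta)$.
This is a smooth function on the whole compact set $\partial\Omega N$.
For $x\in A$ we compute it from \eqref{eq:return}, by applying \eqref{eq:rho} in $N$ to the vector $\alpha(x,\theta)$ with $t=-\tau_M(x,\theta)$.
Since $k_N=0$ on $A$, \eqref{eq:short} gives
\[
g(x,\theta)=\frac{2\theta^2}{k_M(x)}+O(\theta^3).
\]
So $4/k_M(x)=\partial_\theta^2g(x,0)$ is bounded on $A$.
An end point of $A$ would be a zero of $k_M$, so $A$ has none and is a whole circle.
Finally $\Psi_t(x,0)=(x+t,0)$ because $k_N=0$, and $\Psi_L(x,0)=(x,0)$ gives the last claim.
\end{proof}

\begin{defn}
A component $A$ with $L>0$ is called an \emph{Eaton circle}.
\end{defn}

As a short chord of an Eaton circle shrinks to a point, its partner converges to the circle traversed $j$ times in the direction of the chord.
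This is what happens at the rim of the invisible Eaton lens, whose metric is singular at the center (see \cite{We}).
On all other short chords $e=0$.

\section{Space of segments}\label{sec:segments}
Let $C\subset\partial_0$ be the set of unit vectors tangent to Eaton circles.
Put $Z=\Omega M'\setminus C$, and let $U\subset Z$ be the open set of unit vectors based outside $M$.

\begin{defn}
A \emph{segment} is a unit speed geodesic $c:[0,T]\to M'$ whose velocity curve $\dot c$ lies in $Z$ and has both ends in $U$.
It is \emph{regular} if it is transverse to $\partial M$.
\end{defn}

Through $(\dot c(0),T)$, the segments form an open subset of $\Omega M'\times(0,\infty)$.
The regular ones are open and dense in it.

\subsection{Segments that graze the boundary}
A regular segment $c$ meets $M$ in finitely many chords.
Let $E(c)$ be the sum of $e$ over these chords.
Let $c^*$ be the path in $N$ obtained by replacing each chord with its partner and projecting the rest of $c$ to $\partial N$ by $r$.

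\begin{prop}\label{prop:graze}
Let $c_s$, $0\le s\le1$, be a path of segments with $c_0$ and $c_1$ regular.
Then $E(c_0)=E(c_1)$.
Also, $c_0^*$ and $c_1^*$ are homotopic in $N$ through paths whose end points are the projections of those of $c_s$.
\end{prop}
\begin{proof}
A small perturbation of the path, with $c_0$ and $c_1$ fixed, does not affect the statement.
We may move $\dot c_s(0)$ freely for $0<s<1$, and each $\Phi_t$ is a local diffeomorphism.
If a smooth family of maps is transverse to a submanifold, then so is almost every member \cite[Chapter 2, \S3]{GP}.
So we may assume that $(s,t)\mapsto\dot c_s(t)$ is smooth and transverse to the curve $\partial_0$.
Then $c_s$ is tangent to $\partial M$ at time $t$ for only finitely many $(s,t)$.
At each of them $G_M$ is not tangent to $\partial_0$, so $k_M\ne0$ by \eqref{eq:G}.

While $c_s$ stays regular, $E(c_s)$ is constant and $c_s^*$ moves continuously, by Proposition \ref{prop:chords}.
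Let $c=c_{s_0}$ be one of the finitely many other segments.
It suffices to show that $E(c_s)$ and the path $c_s^*$, suitably parametrized, have the same limits as $s\to s_0$ from either side.
The zeros of $\rho_M\circ c$ at $\partial M$ are simple or double.
Cutting the segments at times when $c$ is outside $M$, we may therefore assume that $c^{-1}(M)$ is a single point or a single interval.

Suppose it is a point.
Then $c$ touches $M$ from outside, at a point where $k_M>0$ which is not on an Eaton circle.
Each nearby $c_s$ contains at most one chord, which is short and has $e=0$.
So $E(c_s)=0$, the partner shrinks to a point, and $c_s^*\to r\circ c$.

Suppose it is an interval $[a,b]$.
Then $c$ crosses $\partial M$ transversely at $a$ and $b$, and is tangent to it at finitely many times in between.
Near each of these times, $c_s$ either stays in the interior or makes one brief excursion from $M$.
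Let $s\to s_0$ from one fixed side.
The number of chords of $c_s$ is constant, and so is the value of $e$ on each of them.
The chords converge to the pieces $c|_{[a_i,a_{i+1}]}$ of a subdivision $a=a_0<\dots<a_m=b$.
Hence the initial velocities and the lengths of their partners converge.
So the partners converge to geodesics in $N$, possibly of length zero, with initial velocity $\dot c(a_i)$ and final velocity $\dot c(a_{i+1})$.

These limits fit together into a single geodesic in $N$ of length $b-a+E(c_s)$.
It starts with velocity $\dot c(a)$ and ends with the outward velocity $\dot c(b)\in\partial_-$.
It is therefore the maximal geodesic in $N$ with initial velocity $\dot c(a)$, and this does not depend on the side.
Since the excursions shrink to points, neither $E(c_s)$ nor the limit of $c_s^*$ depends on the side.
\end{proof}

\subsection{Loops of segments}
A loop $\lambda$ in $Z$ is \emph{admissible} if it is a finite concatenation of paths in $U$ and velocity curves of regular segments $c_i$.
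Put $E(\lambda)=\sum E(c_i)$.
Let $\lambda^*$ be the loop in $N$ formed by the $c_i^*$ and the projections to $\partial N$ of the paths in $U$.

\begin{prop}\label{prop:loops}
Let $\lambda$ be an admissible loop.
\begin{enumerate}
\item If $\lambda$ is contractible in $Z$, then $E(\lambda)=0$.
\item Whether $\lambda^*$ is contractible in $N$ depends only on the unoriented free homotopy class of $\lambda$ in $Z$.
\end{enumerate}
\end{prop}
\begin{proof}
We realize $E(\lambda)$ and $\lambda^*$ as monodromies of covering spaces of $Z$.
For (1), let $P\to U$ be the trivial covering whose fiber is $\real$ with the discrete topology.
For (2), let $P$ be the pullback, under the projection $U\to\partial N$, of the universal covering of $N$ (taken over each component).

A regular segment $c$ defines a bijection $H_c:P_{\dot c(0)}\to P_{\dot c(T)}$, by adding $E(c)$ in the first case and by lifting $c^*$ in the second.
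Trivialize $P$ near the two ends of an arbitrary segment.
By Proposition \ref{prop:graze}, $H_c$ is the same for all regular $c$ in a small ball around that segment.
Hence $H$ extends to all segments and is locally constant.
If a segment is cut in two at a point outside $M$, then $H_c$ is the composite of the maps for the two pieces; this is clear for regular $c$ and follows in general by density.
If $c$ misses $M$, then $H_c$ is path lifting in $P$.

For $v\in Z$, let $I(v)$ be the set of times $t\in\real$ at which the orbit of $v$, under the flow restricted to $Z$, is defined and lies in $U$.
This set is not empty.
Indeed, a geodesic starting in $M$ must leave $M$, as it is not trapped.
It cannot reach $C$ first, because a geodesic tangent to a strictly convex circle is outside $M$ just before the tangency.

Let $\overline P_v$ be the set of families $(p_t)_{t\in I(v)}$ with $p_t\in P_{\Phi_t(v)}$ such that, for $t<t'$, the map $H$ of the segment between these times takes $p_t$ to $p_{t'}$.
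Any one entry $p_t$ can be chosen freely and determines the others.
So for fixed $t$ this entry identifies $\overline P$ with the covering $\Phi_t^*P$ over the open set $\{v:t\in I(v)\}$.
These sets cover $Z$, and the transition maps are the locally constant maps $H$.
Thus $\overline P$ is a covering space of $Z$, and taking $t=0$ shows that it restricts to $P$ over $U$.

An orbit is lifted to $\overline P$ by shifting the index of a family; this lift is continuous because $H$ is path lifting along orbit pieces in $U$.
So lifting $\dot c$ gives exactly $H_c$.
The monodromy of $\overline P$ around $\lambda$ is therefore translation by $E(\lambda)$ in case (1), and the monodromy of the universal covering around $\lambda^*$ in case (2).
Both claims follow, since triviality of the monodromy depends only on the unoriented free homotopy class of the loop.
\end{proof}

\section{Proof of the main theorem}
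We use two standard facts about a compact connected surface with non-empty boundary.
First, its $\pi_2$ vanishes, so the fiber of its unit tangent bundle has infinite order in the fundamental group of that bundle.
Second, if a non-zero power of a boundary circle is contractible, then the surface is a disk.
(Its fundamental group is free, and a contractible simple closed curve bounds a disk \cite[Theorem 1.7]{Ep}.)

\begin{prop}\label{prop:strip}
Let $\gamma$ be a chord with at least one end point on no Eaton circle.
Then neither end point is on an Eaton circle, and $e(\gamma)=0$.
\end{prop}
\begin{proof}
Prolong $\gamma$ slightly at both ends to a regular segment $c:[0,T]\to M'$.
Choose a unit normal field $n$ along $c$ and consider the rectangle
\[
\Sigma:[0,T]\times[0,\pi]\to\Omega M',\qquad
\Sigma(t,u)=\cos u\;\dot c(t)+\sin u\;n(t).
\]
Its boundary $\lambda$ consists of the velocity curves of $c$ and of its reverse, joined by two half fibers in $U$.
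So $\lambda$ is admissible and $E(\lambda)=2e(\gamma)$.
The loop $\lambda^*$ is $c^*$ followed by its reverse, and is contractible.

At each end of $\gamma$, exactly one unit tangent of $\partial M$ points to the side of $n$.
Hence $\Sigma^{-1}(C)$ has one point for each end of $\gamma$ on an Eaton circle.
If it is empty, then $\lambda$ is contractible in $Z$, and $e(\gamma)=0$ by Proposition \ref{prop:loops}(1).

It remains to rule out that exactly one end lies on an Eaton circle $S$.
In that case $\Sigma$ meets $C$ once, at a vector $Y$; orient $S$ by $Y$.
Near $Y$ use coordinates $(x,\rho,\theta)$ on $\Omega M'$, where $\theta$ is the angle with the level curves of $\rho=\rho_M$.
Then $C$ is the axis $\rho=\theta=0$.
The rectangle crosses this axis transversely, since $\partial_t\rho\ne0$, $\partial_u\rho=0$ and $\partial_u\theta=\pm1$.
So $\lambda$ is freely homotopic in $Z$ to a small loop winding once around the axis.

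Here is another loop $\mu$ of that kind.
Take a very short chord with velocity near $Y$, prolong it slightly, and close up its velocity curve near $Y$ inside $\{\rho<0\}$.
This admissible loop enters $\{\rho\ge0\}$ once, with $\theta>0$, and leaves it with $\theta<0$, so it winds once around the axis.
By Proposition \ref{prop:loops}(2), $\mu^*$ is contractible in $N$.
But by Proposition \ref{prop:eaton}, $\mu^*$ is homotopic to $S$ traversed $j\ge1$ times.
So the component of $N$ containing $S$ is a disk.
This is impossible, because the partner of $\gamma$ joins $S$ to a different boundary circle.
\end{proof}

\begin{prop}\label{prop:none}
There are no Eaton circles.
\end{prop}
\begin{proof}
Suppose that $S$ is one.
Every $X\in\partial_+$ based on $S$ is regular.
Otherwise $\gamma_X$ would end tangentially, at a point where $k_M\le0$ by \eqref{eq:rho}, and so on a circle which is not an Eaton circle.
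Proposition \ref{prop:chords}(2) would give a chord from $S$ to that circle, contrary to Proposition \ref{prop:strip}.

Fix $x\in S$.
It follows that $\tau_M(x,\theta)$ and $\tau_N(x,\theta)$ are continuous for $0\le\theta\le\pi$, with the values $0$ and $L$ respectively at both ends.
The paths $a(\theta)=(x,\theta)$ and $b(\theta)=\alpha(x,\theta)$ have the same end points, and they lie in the torus of unit vectors based on $S$.
Let $\sigma$ and $f$ be the classes of the $x$-circle and the $\theta$-circle in the fundamental group of this torus.
As $a$ runs through inward vectors and $b$ through outward ones, the loop $ab^{-1}$ has class $f+m\sigma$ for some integer $m$.

Consider the two maps of $[0,\pi]\times[0,1]$ given by
\[
(\theta,t)\mapsto\Phi_{t\,\tau_M(x,\theta)}(x,\theta)\in\Omega M,\qquad
(\theta,t)\mapsto\Psi_{t\,\tau_N(x,\theta)}(x,\theta)\in\Omega N.
\]
Both have $a$ and $b$ as their sides $t=0$ and $t=1$.
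The other two sides of the first map are constant.
By Proposition \ref{prop:eaton}, the sides $\theta=0$ and $\theta=\pi$ of the second are loops of classes $j\sigma$ and $-j\sigma$.
Reading around the boundary, we find that $f+m\sigma$ is trivial in $\Omega M$ and $f+(m-2j)\sigma$ is trivial in $\Omega N$.

In either surface, however, $f+q\sigma$ can be trivial only for $q=-1$.
Indeed $q\ne0$ since $f$ has infinite order.
Projecting to the surface shows that $S^q$ is contractible, so $S$ bounds a disk.
The tangent to the boundary of a disk turns once, so $\sigma=f$ there, and $q=-1$.
Hence $m=m-2j=-1$, which contradicts $j\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Equal lens data include equal scattering data by definition.
Conversely, if the scattering data agree, then $e=0$ on every chord by Propositions \ref{prop:strip} and \ref{prop:none}.
Proposition \ref{prop:chords}(3) now gives $\tau_M=\tau_N$.
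\end{proof}

\begin{rem}
Apart from the finiteness of $\tau_M$, the absence of trapped geodesics was used only to see that $I(v)\ne\emptyset$ in Proposition \ref{prop:loops}.
In the hemisphere example this fails on the unit tangents of the equator, and these puncture the rectangle $\Sigma$ of any chord that crosses the equator.
\end{rem}

\end{document}
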